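\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\va}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newenvironment{proof}{\par\noindent{\it Proof: }}%
{\nobreak\hskip5pt\rule{4pt}{7pt}\par\medskip}

\begin{document}

\title{The decomposition theorem for the $L$-transformation
by inversion and restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
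\maketitle

\begin{abstract}
Guimar\~aes and Tojeiro showed that a reduction of the vectorial Ribaucour
transformation, the $L$-transformation, preserves constant sectional
curvature and decomposes according to splittings of the operator $L$.
We give a short self-contained proof of both results. The data of an
$L$-transformation can be inverted, and they can be restricted to an
invariant subspace. The decomposition is obtained by inverting, restricting
and inverting again. The argument works in any signature and needs only an
invariant subspace of $L$, with no invariant complement. We make explicit a
spectral hypothesis under which the intermediate transforms exist, and
derive the formulae for the Bianchi cube.
\end{abstract}

Much of the local theory of surfaces of constant Gauss curvature rests on
transformations that turn one such surface into another. For the Ribaucour
transformation, Bianchi's permutability theorem \cite{bi} shows that once
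the first step has been integrated, further steps are algebraic. Dajczer and
Tojeiro \cite{dt} carried this theory over to submanifolds of constant
sectional curvature of any dimension and codimension. Permutability of
scalar Ribaucour transformations has also been explained by means of loop
groups \cite{bdpt} and of Lie sphere geometry \cite{bhj}.

A vectorial Ribaucour transformation performs several steps at once. It was
introduced for orthogonal systems by Liu and Ma\~nas \cite{lm} and for
submanifolds by Dajczer, Florit and Tojeiro \cite{dft}. Its data take values
in a vector space $V$, and both papers show that a splitting of $V$ factors
the transformation.

Guimar\~aes and Tojeiro \cite{gt} imposed on these data two equations
involving an endomorphism $L$ of $V$. They proved that the resulting
\emph{$L$-transformation} preserves constant sectional curvature
\cite[Theorem 13]{gt}. Their main theorem says that for $L=L_1\oplus L_2$ it
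is the composition of an $L_1$- and an $L_2$-transformation, in either order
\cite[Theorem 31]{gt}. The proof starts from the decomposition theorem of
\cite{dft}, computes the Codazzi tensors of the second factor through the
change of Levi-Civita connection, and verifies the two equations block by
block. Jordan bases are used to show that the factors exist.

In this paper we prove both theorems from the definitions, without any of
these steps. We observe that the second factor is the inverse of a
restriction of the inverse transformation. Restriction preserves the
defining equations for trivial reasons, so everything comes down to checking
that inversion preserves them. When the immersion and a normal frame are
written as one matrix this takes a few lines, and the identity that does it
also gives the preservation of curvature. The decomposition theorem of
\cite{dft} is reproved along the way.

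Our statement differs from that of \cite{gt} in two respects. It is more
general, since one invariant subspace of $L$ suffices and the ambient space
may be pseudo-Riemannian. It also spells out a hypothesis. The proof in
\cite{gt} that the factors exist tacitly takes $L$ to be nonderogatory, and
the assertion is false with no condition of this kind. We prove it in the
nonderogatory case and beyond, and we obtain the decomposition in every case
in which its formulae are defined.

Several ingredients are known. The formulae for the inverse transformation
are in \cite[Propositions 11--13]{dft}, and the fact that the inverse of an
$L$-transformation is an $L^t$-transformation is \cite[Proposition 29]{gt}.
Neither paper derives its decomposition theorem from them. Adjoining the
metric to the second fundamental form is a device of Cartan and Moore
\cite{mo}. The exchange of variables in Section~3 is Tucker's principal
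pivot transform \cite{ts}, and it is classical that a Schur complement is
the inverse of a block of the inverse matrix. Factorization along invariant
subspaces is familiar for transfer matrix functions \cite{ls}, which appear
as Darboux matrices in \cite{as}.

We finish with the construction of the Bianchi cube and two examples. The
other results of \cite{gt}, namely the existence of $L$-transforms with
given initial values, the uniqueness of the cube and the Lagrangian
reductions, are not treated here.

\section{Preliminaries}

In this section we put the vectorial Ribaucour transformation in matrix form
and compute its inverse. Throughout, $\Q=\Q_s^{n+p}(\tilde c)$ is the space
form of curvature $\tilde c$ and index $s$. It is a pseudo-Euclidean space
$E$ if $\tilde c=0$, and the quadric $\la z,z\ra=1/\tilde c$ in such a space
$E$ otherwise. Maps into $\Q$ are regarded as $E$-valued. A superscript $t$
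denotes the adjoint, and $uv^t$ is the map $\la v,\cdot\ra u$. A real number
$c$ is fixed once and for all.

\subsection{Framed maps and the Gauss equation}

A Ribaucour transform may have singular points, so we carry a normal frame
along with each map. A \emph{framed map} is a smooth map
$$
Z=(f,\xi_1,\ldots,\xi_p)\colon M^n\to\mathrm{Hom}(\R^{p+1},E),
$$
where $f$ takes values in $\Q$ and the $\xi_r$ are orthonormal, tangent to
$\Q$ along $f$ and orthogonal to the image of $df$. We write
$\epsilon_r=\la\xi_r,\xi_r\ra$ and require the bundle
$T=\{\tilde cf,\xi_1,\ldots,\xi_p\}^\perp$ to be positive definite. At
regular points of $f$ we have $T=f_*TM$. An isometric immersion of a
Riemannian manifold can always be framed locally. This is enough, because
the assertions of our theorems are local and do not involve the frame.

Let $B$ be the $T$-component of $dZ$, and put
$J=\diag(\tilde c-c,\epsilon_1,\ldots,\epsilon_p)$. At regular points,
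$$
B(X)=(f_*X,-f_*A_{\xi_1}X,\ldots,-f_*A_{\xi_p}X),
$$
where $A_\xi$ is the shape operator. With $X\wedge Y=XY^t-YX^t$, the Gauss
equation
$R(X,Y)=\tilde c\,X\wedge Y+\sum_r\epsilon_rA_{\xi_r}X\wedge A_{\xi_r}Y$
therefore reads
\begin{equation}\label{gauss}
B(X)JB(Y)^t-B(Y)JB(X)^t=f_*\bigl(R(X,Y)-c\,X\wedge Y\bigr)f_*^t.
\end{equation}

\subsection{The vectorial Ribaucour transformation}

Let $f\colon M^n\to\Q$ be an isometric immersion with second fundamental
form $\alpha$, and let $V$ be a Euclidean vector space. The data used in
\cite{dft,gt} are a map $\va\colon M\to V$, a section $\beta$ of
$V^*\otimes N_fM$ and a map $\Omega\colon M\to GL(V)$. With $\omega=d\va$
and
\begin{equation}\label{G}
\cG=f_*\omega^t+\beta+\tilde cf\va^t,
\end{equation}
they are subject to
\begin{equation}\label{old}
\alpha(X,\omega^tv)+\nabla_X^\perp(\beta v)=0\quad(v\in V),\qquad
d\Omega=\cG^td\cG,\qquad \Omega+\Omega^t=\cG^t\cG,
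\end{equation}
and the transform is $\cR_{\va,\beta,\Omega}(f)=f-\cG\Omega^{-1}\va$. We use
the following form of these conditions.

\begin{definition}\label{system}
{\em A \emph{system} on $V$ is a quadruple $\cS=(Z,b,\cG,\Omega)$ consisting
of a framed map $Z$, called its \emph{base}, and smooth maps
$b=(\va,\beta^1,\ldots,\beta^p)$, $\cG$ and $\Omega$ from $M$ to
$\mathrm{Hom}(\R^{p+1},V)$, $\mathrm{Hom}(V,E)$ and $\mathrm{End}(V)$,
respectively, such that
\begin{gather}
db=\cG^tdZ,\qquad d\Omega=\cG^td\cG,\label{diff}\\
\Omega+\Omega^t=\cG^t\cG,\label{sym}\\
\beta^r=\cG^t\xi_r,\qquad \tilde c\,\va=\tilde c\,\cG^tf.\label{comp}
\end{gather}
It is \emph{invertible} if $\Omega$ is invertible everywhere, and
\emph{scalar} if $\dim V=1$. We write
$\beta=\sum_r\epsilon_r\xi_r(\beta^r)^t$ for the normal component of $\cG$.}
\end{definition}

Differentiating (\ref{comp}) and comparing with (\ref{diff}) shows that
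$d\cG$ takes values in $T$.

If $f$ is an immersion, invertible systems are the same thing as the data
above. Indeed, (\ref{comp}) and the first column of $db=\cG^tdZ$ express
(\ref{G}). The other columns say that $d\cG$ has no normal component, which
by the Gauss and Weingarten formulae is the first equation in (\ref{old}).
The same formulae give $d\cG(X)v=f_*\Phi_vX$, where
$$
\Phi_v=\mathrm{Hess}\,\la\va,v\ra-A_{\beta v}+\tilde c\la\va,v\ra I
$$
are the \emph{Codazzi tensors} of the system. They are symmetric, so the
identity $d\cG^t\wedge d\cG=d(d\Omega)=0$ means that
\begin{equation}\label{commute}
[\Phi_u,\Phi_v]=0\qquad\mbox{for all }u,v\in V.
\end{equation}
This further requirement of \cite{gt} is thus automatic.

The \emph{inverse} of an invertible system $\cS$ is
$$
\cS^*=(\tilde Z,\tilde b,\tG,\tilde\Omega)
=(Z-\cG\Omega^{-1}b,\;\Omega^{-1}b,\;-\cG\Omega^{-1},\;\Omega^{-1}).
$$
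Substitution gives $\cS^{**}=\cS$. We call $\tilde Z$ the \emph{transform}
of $Z$ by $\cS$. Its first column is $\tilde f=\cR_{\va,\beta,\Omega}(f)$.

\begin{proposition}\label{inverse}
The inverse of an invertible system is a system. The operator
$\cP=I-\cG\Omega^{-1}\cG^t$ is an isometry of $E$ at each point, and
\begin{equation}\label{rules}
\tilde\xi_r=\cP\xi_r,\qquad d\tG\,\Omega=-\cP\,d\cG,\qquad
\tilde B=\cP B+d\tG\,b.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{sym}),
\begin{equation}\label{GP}
\tG^t\cP=-(\Omega^{-1})^t\bigl(\cG^t-(\Omega+\Omega^t)\Omega^{-1}\cG^t\bigr)
=\Omega^{-1}\cG^t.
\end{equation}
Since $\cP=I+\tG\cG^t$, it follows that $\cP^t\cP=\cP+\cG\tG^t\cP=I$.
Differentiating $\tG\Omega=-\cG$ and $\tilde Z=Z+\tG b$ with the help of
(\ref{diff}), we get
\begin{equation}\label{dtilde}
d\tG\,\Omega=-\cP\,d\cG,\qquad d\tilde Z=\cP\,dZ+d\tG\,b.
\end{equation}
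By (\ref{comp}) we have $\tilde\xi_r=\cP\xi_r$ and
$\tilde c\tilde f=\tilde c\,\cP f$, and by (\ref{dtilde}) both $d\tG$ and
$d\tilde f$ take values in $\cP T$. Hence $\tilde Z$ is a framed map with
$\tilde T=\cP T$, and (\ref{rules}) holds. Applying $\tG^t$ to
(\ref{dtilde}) and using (\ref{GP}) gives
$$
\tG^td\tG=-\Omega^{-1}d\Omega\,\Omega^{-1}=d\tilde\Omega,\qquad
\tG^td\tilde Z=\Omega^{-1}db+d\tilde\Omega\,b=d\tilde b.
$$
Finally,
$\tG^t\tG=(\Omega^{-1})^t(\Omega+\Omega^t)\Omega^{-1}
=\tilde\Omega+\tilde\Omega^t$,
and (\ref{comp}) for $\cS^*$ is (\ref{GP}) applied to $\xi_r$ and to
$\tilde cf$.
\end{proof}

\section{The $L$-transformation}

In this section we show that the equations defining the $L$-transformation
survive inversion, and deduce that the curvature is preserved.

\begin{definition}\label{Lsystem}
{\em Let $L\in\mathrm{End}(V)$ be constant. A system is an
\emph{$L$-system} if
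\begin{equation}\label{L}
d\cG\,L=BJb^t,\qquad \Omega L+L^t\Omega^t=bJb^t.
\end{equation}
If it is invertible, $\tilde f$ is called an \emph{$L$-transform} of $f$ and
is denoted by $\cR_{\va,\beta,\Omega,L}(f)$.}
\end{definition}

For an immersion $f$, equations (\ref{L}) expand to
$$
\Phi_{Lv}+A_{\beta v}+(c-\tilde c)\la\va,v\ra I=0,\qquad
\Omega L+L^t\Omega^t=\beta^t\beta-(c-\tilde c)\va\va^t,
$$
which are the equations of \cite[Definition 11]{gt}. The only difference is
that we do not discard singular points.

\begin{proposition}\label{Linverse}
If $\cS$ is an invertible $L$-system, then $\cS^*$ is an $L^t$-system.
\end{proposition}

\begin{proof}
From (\ref{rules}) and (\ref{L}),
\begin{equation}\label{key}
\tilde BJb^t=\cP\,d\cG\,L+d\tG\,(\Omega L+L^t\Omega^t)=d\tG\,L^t\Omega^t.
\end{equation}
As $b=\Omega\tilde b$, this says that $\tilde BJ\tilde b^t=d\tG\,L^t$.
Moreover,
$\tilde bJ\tilde b^t=\Omega^{-1}(\Omega L+L^t\Omega^t)(\Omega^{-1})^t
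=\tilde\Omega L^t+L\tilde\Omega^t$.
\end{proof}

\begin{theorem}\label{curvature}
Any $L$-transform of an isometric immersion
$f\colon M^n(c)\to\Q_s^{n+p}(\tilde c)$ induces a metric of constant
sectional curvature $c$ on its set of regular points.
\end{theorem}

\begin{proof}
Using (\ref{rules}), (\ref{L}) and (\ref{key}), we find
\begin{align*}
\tilde B(X)J\tilde B(Y)^t-\cP B(X)JB(Y)^t\cP^t
&=\tilde B(X)Jb^t\,d\tG(Y)^t+d\tG(X)\bigl(\cP B(Y)Jb^t\bigr)^t\\
&=d\tG(X)\,L^t\bigl(d\tG(Y)\,\Omega+\cP\,d\cG(Y)\bigr)^t=0.
\end{align*}
The left-hand side of (\ref{gauss}) vanishes for $f$, and therefore also
for $\tilde f$.
\end{proof}

\section{A decomposition theorem for the $L$-transformation}

In this section we prove the main theorem. For an orthogonal decomposition
$V=V_1\oplus V_2$ with projections $\pi_1,\pi_2$, put
\begin{gather*}
b_j=\pi_jb,\qquad \va_j=\pi_j\va,\qquad \cG_j=\cG|_{V_j},\qquad
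\beta_j=\beta|_{V_j},\\
\Omega_{ij}=\pi_i\Omega|_{V_j},\qquad L_j=\pi_jL|_{V_j}.
\end{gather*}

\begin{lemma}\label{restrict}
If $\cS$ is an $L$-system and $LV_j\subset V_j$, then the \emph{restriction}
$\cS|_{V_j}=(Z,b_j,\cG_j,\Omega_{jj})$ is an $L_j$-system.
\end{lemma}

\begin{proof}
Compose the defining equations with the inclusion $\iota\colon V_j\to V$ and
with $\iota^t=\pi_j$, and use $L\iota=\iota L_j$.
\end{proof}

The next lemma serves only to decide when a restriction is invertible. Its
hypothesis is
\begin{equation}\label{sign}
s=0,\quad\mbox{and one of}\quad c>0,\quad c<\tilde c,\quad c=\tilde c=0
\quad\mbox{holds}.
\end{equation}
These pairs $(c,\tilde c)$ form the set called $D(c,\tilde c)$ in \cite{gt}.
The argument is essentially that of \cite[Proposition 21]{gt}.

\begin{lemma}\label{kernel}
Under assumption (\ref{sign}), at each point the kernel of the operator
$\Omega$ of an $L$-system is $L$-invariant and is annihilated by $\cG$ and
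by $Jb^t$.
\end{lemma}

\begin{proof}
Let $\Omega^tu=0$, let $\psi=\la\va,u\ra$ and let $\tau$ be the
$T$-component of $\cG u$. Evaluating the quadratic forms in (\ref{sym}) and
(\ref{L}) at $u$ gives
$$
|\tau|^2+|\beta u|^2+\tilde c\,\psi^2=0,\qquad
|\beta u|^2+(\tilde c-c)\psi^2=0,
$$
and hence $|\tau|^2+c\psi^2=0$. In each case of (\ref{sign}) it follows that
$c\psi=\tilde c\psi=0$, and then that $\tau=\beta u=0$. Thus $\cG u=0$ and
$Jb^tu=0$. Now (\ref{sym}) and (\ref{L}) give $\Omega u=\Omega Lu=0$. The
proof is finished, because $\ker\Omega^t$ and $\ker\Omega$ have the same
dimension.
\end{proof}

\begin{theorem}\label{main}
Let $\tilde f=\cR_{\va,\beta,\Omega,L}(f)$ be an $L$-transform of an
isometric immersion $f\colon M^n(c)\to\Q_s^{n+p}(\tilde c)$. Let
$V=V_1\oplus V_2$ be an orthogonal decomposition, let $\{i,j\}=\{1,2\}$, and
assume that $LV_j\subset V_j$.
\begin{itemize}
\item[(i)] If $\Omega_{jj}$ is invertible, then
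$(\va_j,\beta_j,\Omega_{jj},L_j)$ defines an $L_j$-transform $f_j$ of $f$.
With $\cP_j=I-\cG_j\Omega_{jj}^{-1}\cG_j^t$, the data
\begin{gather*}
\bar\va_i=\va_i-\Omega_{ij}\Omega_{jj}^{-1}\va_j,\qquad
\bar\beta_i=\cP_j\bigl(\beta_i-\beta_j(\Omega_{jj}^{-1})^t\Omega_{ij}^t\bigr),\\
\bar\Omega_{ii}=\Omega_{ii}-\Omega_{ij}\Omega_{jj}^{-1}\Omega_{ji}
\end{gather*}
define an $L_i$-transform of $f_j$, and
$$
\cR_{\va,\beta,\Omega,L}(f)=
\cR_{\bar\va_i,\bar\beta_i,\bar\Omega_{ii},L_i}
\bigl(\cR_{\va_j,\beta_j,\Omega_{jj},L_j}(f)\bigr).
$$
\item[(ii)] Under assumption (\ref{sign}), $\Omega_{jj}$ can be singular
only at points where $\cG$ annihilates a complex eigenvector of $L_j$ whose
eigenvalue is also an eigenvalue of $L_i$. In particular, $\Omega_{jj}$ is
invertible everywhere if $L_1$ and $L_2$ have no common complex eigenvalue.
\end{itemize}
If $L=L_1\oplus L_2$, both assertions hold for $j=1$ and for $j=2$.
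\end{theorem}

\begin{proof}
(i) Let $\cS$ be the given $L$-system. By Lemma \ref{restrict}, $\cS|_{V_j}$
is an $L_j$-system. It is invertible by hypothesis, and its transform is
$$
Z_j=Z-\cG_j\Omega_{jj}^{-1}b_j=(f_j,\cP_j\xi_1,\ldots,\cP_j\xi_p).
$$

The subspace $V_i=V_j^\perp$ is invariant under $L^t$, and
$L^t|_{V_i}=L_i^t$. By Proposition \ref{Linverse} and Lemma \ref{restrict},
$\cS^*|_{V_i}$ is an $L_i^t$-system with base $\tilde Z$. It is invertible:
if $y\in V_i$ and $\pi_i\Omega^{-1}y=0$, then $x=\Omega^{-1}y$ lies in $V_j$
and $\Omega_{jj}x=\pi_jy=0$, so $y=0$. By Proposition \ref{Linverse} again,
$$
\bar\cS=\bigl(\cS^*|_{V_i}\bigr)^*
$$
is an invertible $L_i$-system. Its transform is $\tilde Z$, because
inversion is an involution.

It remains to read off the entries of $\bar\cS$. At each point, a system is
encoded by the linear relation
$$
y=bw-\Omega x,\qquad z=Zw-\cG x
\qquad(w\in\R^{p+1},\ x,y\in V,\ z\in E).
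$$
Solving for $x$ gives $x=\tilde bw-\tilde\Omega y$ and $z=\tilde Zw-\tG y$,
so inversion exchanges the roles of $x$ and $y$. Restriction to $V_i$ sets
$x_j=0$ and forgets $y_j$. Hence the relation of $\bar\cS$ is obtained from
that of $\cS$ by setting $y_j=0$ and forgetting $x_j$. The equation $y_j=0$
means that $x_j=\Omega_{jj}^{-1}(b_jw-\Omega_{ji}x_i)$, and substitution
yields
$$
\bar\cS=\bigl(Z_j,\;b_i-\Omega_{ij}\Omega_{jj}^{-1}b_j,\;
\cG_i-\cG_j\Omega_{jj}^{-1}\Omega_{ji},\;\bar\Omega_{ii}\bigr).
$$
The base is $Z_j$, and the columns of the second entry are $\bar\va_i$ and
$\bar\beta_i^t(\cP_j\xi_r)$, $1\le r\le p$. So $\bar\cS$ is the system with
the stated data.

(ii) Suppose that $K=\ker\Omega_{jj}$ is nonzero at some point. By Lemma
\ref{kernel} applied to $\cS|_{V_j}$, the space $K$ is $L$-invariant and is
annihilated by $\cG$ and $Jb^t$. Then (\ref{sym}) and (\ref{L}) give
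$\Omega L=-L^t\Omega^t=L^t\Omega$ on $K$. Also $\Omega K\subset V_i$, and
$\Omega$ is injective. Thus $\Omega$ carries any eigenvector of $L_j$ in
$K\otimes\mathbb{C}$ to an eigenvector of $L_i^t$ with the same eigenvalue.
\end{proof}

\begin{remarks}
{\em (i) Theorem 31 of \cite{gt} is the case $s=0$, $L=L_1\oplus L_2$. It
assumes either that the $\Omega_{jj}$ are invertible or that (\ref{sign})
holds. In the second case its proof uses \cite[Proposition 21]{gt} and one
Jordan chain for each eigenvalue, and so takes $L$ to be nonderogatory. Then
$L_1$ and $L_2$ have no common eigenvalue, and part (ii) applies. Example
\ref{ex1} shows that (\ref{sign}) alone is not enough.

(ii) If every mention of $L$ is deleted, the proof of part (i) becomes a
proof of the decomposition theorem for general vectorial Ribaucour
transformations \cite[Theorem 14]{dft}.}
\end{remarks}

\begin{corollary}\label{flag}
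Assume (\ref{sign}), and let $\tilde f$ be an $L$-transform of $f$. If all
eigenvalues of $L$ are real and $\cG$ nowhere annihilates an eigenvector of
$L$, then $\tilde f$ arises from $f$ by $k=\dim V$ successive scalar
transformations whose parameters are the eigenvalues of $L$.
\end{corollary}

\begin{proof}
Choose $L$-invariant subspaces $U_1\subset\cdots\subset U_k=V$ with
$\dim U_m=m$. Each $\cS|_{U_m}$ is invertible by Lemma \ref{kernel}. Apply
Theorem \ref{main}(i) to $U_{m-1}\subset U_m$ for $2\le m\le k$.
\end{proof}

\subsection{The Bianchi $L$-cube}

Let $L_1,\ldots,L_k$ be distinct real numbers. A \emph{Bianchi
$(L_1,\ldots,L_k)$-cube} is a family of maps $f_\sigma$, indexed by the
subsets $\sigma$ of $\{1,\ldots,k\}$, with two properties. For
$i\notin\sigma$, the maps $f_\sigma$ and $f_{\sigma\cup\{i\}}$ are scalar
$L_i$-transforms of each other. At the regular points of each $f_\sigma$,
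the Codazzi tensors of the $k$ edges issuing from it commute.

\begin{lemma}\label{assemble}
Let $(Z,b_i,\cG_i,\Omega_{ii})$, $1\le i\le k$, be scalar $L_i$-systems with
the same base. Let $b$ have rows $b_i$, let $\cG$ have columns $\cG_i$, and
put $L=\diag(L_1,\ldots,L_k)$ and
\begin{equation}\label{Oij}
\Omega_{ij}=\frac{b_iJb_j^t-L_i\la\cG_i,\cG_j\ra}{L_j-L_i},\qquad i\ne j.
\end{equation}
Then $(Z,b,\cG,\Omega)$ is an $L$-system on $\R^k$.
\end{lemma}

\begin{proof}
The equations not involving $\Omega$, and the diagonal entries of the
others, hold by hypothesis. Formula (\ref{Oij}) solves the off-diagonal
entries of (\ref{sym}) and of the second equation in (\ref{L}). It remains
to compute $d\Omega_{ij}$. Splitting $dZ$ into $B$ and its normal part, we
get
$$
db\,Jb^t=\cG^tdZ\,Jb^t=\cG^td\cG\,L+
\sum_{q,r}\epsilon_q\epsilon_r\la d\xi_r,\xi_q\ra\,\beta^q(\beta^r)^t.
$$
The sum is skew-symmetric, so adding the transpose gives
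$$
d(b_iJb_j^t)=L_j\la\cG_i,d\cG_j\ra+L_i\la d\cG_i,\cG_j\ra.
$$
By (\ref{Oij}), $d\Omega_{ij}=\la\cG_i,d\cG_j\ra$.
\end{proof}

\begin{theorem}\label{cube}
Assume (\ref{sign}), and let $f_i$, $1\le i\le k$, be scalar
$L_i$-transforms of an isometric immersion
$f\colon M^n(c)\to\Q^{n+p}(\tilde c)$, with $L_1,\ldots,L_k$ distinct. Then
every principal submatrix $\Omega^\sigma=(\Omega_{ij})_{i,j\in\sigma}$ of
the matrix in Lemma \ref{assemble} is invertible, and the maps
$$
f_\sigma=f-\sum_{i,j\in\sigma}
\bigl((\Omega^\sigma)^{-1}\bigr)_{ij}\,\va_j\,\cG_i
$$
form a Bianchi $(L_1,\ldots,L_k)$-cube with $f_\emptyset=f$ and
$f_{\{i\}}=f_i$. Each of them has constant sectional curvature $c$ on its
set of regular points.
\end{theorem}

\begin{proof}
Restrict the system of Lemma \ref{assemble} to the coordinate subspace
$\R^\sigma$. By Lemma \ref{kernel}, a nonzero kernel of $\Omega^\sigma$
would be $L$-invariant, hence would contain a coordinate vector, and some
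$\cG_i$ would vanish. This is impossible, because
$\la\cG_i,\cG_i\ra=2\Omega_{ii}\neq0$. So $f_\sigma$ is defined, and Theorem
\ref{curvature} gives its curvature. Theorem \ref{main}(i), applied to
$\R^\sigma\subset\R^{\sigma\cup\{i\}}$, and Proposition \ref{Linverse}
provide the edges in both directions. The edges at a vertex are scalar
systems with a common base and distinct parameters, so their Codazzi tensors
commute by Lemma \ref{assemble} and (\ref{commute}).
\end{proof}

This is the existence statement of \cite[Theorem 34]{gt}, with the same
formulae. The hypothesis $[A_{\beta_i},A_{\beta_j}]=0$ made there is not
needed.

\section{Examples}

In this section we give one example for each of the two differences between
Theorem \ref{main} and \cite[Theorem 31]{gt}.

\begin{example}\label{ex1}
{\em For any $f\colon M^n(c)\to\Q$ and $\lambda\in\R$, take $V=\R^2$ and
$$
\va=0,\qquad \beta=0,\qquad L=\lambda I,\qquad
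\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
These data form an invertible $L$-system, and $L$ splits along the
coordinate axes, but $\Omega_{11}=\Omega_{22}=0$. Thus the intermediate
transforms are undefined, even when (\ref{sign}) holds. Here $\tilde f=f$.
Taking the direct sum with any other invertible $L'$-system over $f$ gives
examples with $\tilde f\ne f$.}
\end{example}

\begin{example}\label{ex2}
{\em Let $c=\tilde c=0$, and consider the cylinder $f(u,v)=\xi+ve_3$ in
$\R^3$, where $\xi=(\cos u,\sin u,0)$. Put $\eta=\xi'$, $h=e^u(1,u)^t$ and
\begin{gather*}
\va=h+(0,1)^t,\qquad b=(\va,h),\qquad \cG=\eta\,(h')^t+\xi h^t,\\
L=\frac12\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
\Omega=e^{2u}\begin{pmatrix}1&u+\frac12\\
u+\frac12&u^2+u+\frac12\end{pmatrix}.
\end{gather*}
Then $d\cG=\eta\,(h''+h)^tdu$ and $BJb^t=\eta h^tdu$, and we have
\begin{gather*}
(h''+h)^tL=h^t,\qquad \Omega'=h'(h''+h)^t,\\
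\Omega+\Omega^t=h'(h')^t+hh^t,\qquad \Omega L+L^t\Omega^t=hh^t.
\end{gather*}
As $\det\Omega=e^{4u}/4$, this is an invertible $L$-system. It gives
$$
\tilde f=(2e^{-u}-1)\xi-2e^{-u}\eta+ve_3,
$$
which is regular for $e^u\neq4$. The first coordinate axis is $L$-invariant
and $\Omega_{11}\ne0$. By Theorem \ref{main}, $\tilde f$ is reached from $f$
by two scalar $\frac12$-transformations, through the immersion
$f_1=-\eta+ve_3$. So, contrary to \cite[Remarks 32(ii)]{gt}, an
$L$-transformation can be an iteration of scalar ones without $L$ being
diagonalizable.}
\end{example}

\end{document}
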